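# A short proof of the Breen–Varma–Voight classification of 2-Selmer signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breen, Varma and Voight proved that, for an abelian number field of odd degree, each character component of the image of the 2-Selmer signature map has one of exactly six types. We give a short proof from Hilbert's product formula. One chain of inequalities supplies the arithmetic, and the classification reduces to listing the subspaces of a plane. We also recover their class group relations, and show that all six types occur without computing a class group.

## 1. The theorem

Let $K/\mathbb Q$ be abelian of odd degree $n$, with Galois group $G$ and ring of integers $\mathcal O$. Then $K$ is totally real. Write $M/2$ for $M\otimes\mathbb Z/2$, and put

$$\mathrm{Sel}=\{\alpha\in K^\times:(\alpha)\text{ is the square of an ideal}\}/K^{\times2},$$

$$X=\prod_{v\mid\infty}\{\pm1\},\qquad Y=(\mathcal O/4\mathcal O)^\times/\text{squares},\qquad V=X\oplus Y .$$

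We view these as $\mathbb F_2$-vector spaces. The product of the Hilbert symbols at the places dividing $2\infty$ is a $G$-invariant symmetric form $b:V\times V\to\mathbb F_2$, with $X\perp Y$.

Represent a Selmer class by an element prime to 2, and take its signs and its residue modulo 4. This defines the $G$-equivariant *signature map* $\varphi:\mathrm{Sel}\to V$. Let $S$ be its image.

The ring $R=\mathbb F_2[G]$ is a product of fields. A character $\chi:G\to\overline{\mathbb F}_2^\times$ selects a factor $F=eR\cong\mathbb F_2(\chi)$, where $e$ is a primitive idempotent. Put $q=\#F$. Let $*$ be the involution of $R$ that inverts group elements. Then $e^*$ corresponds to $\chi^*=\chi^{-1}$, and $\chi$ is *self-dual* if $e=e^*$.

For an $R$-module $M$, put $r_\chi(M)=\dim_F eM$ and $M_\pm=eM+e^*M$. Let $\mathrm{Cl}$, $\mathrm{Cl}^+$ and $\mathrm{Cl}_4$ be the class group, the narrow class group and the ray class group modulo 4. Set

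$$\rho_\chi=r_\chi(\mathrm{Cl}/2),\qquad k^+_\chi=r_\chi(\mathrm{Cl}^+/2)-\rho_\chi,\qquad k_{4,\chi}=r_\chi(\mathrm{Cl}_4/2)-\rho_\chi .$$

A *Lagrangian* is a $G$-stable subspace equal to its orthogonal complement. As in [BVV], isometries are required to preserve $X$ and $Y$. We will see that $eV$ is a plane over $F$ with axes $eX$ and $eY$. We call its other lines *oblique*.

**Theorem** ([BVV, §1.2, §5.4]).

**(a)** *$S_\pm$ is a Lagrangian of $V_\pm$. Up to $G$-equivariant isometry, $V_\pm$ has exactly one Lagrangian (type A) if $\chi$ is self-dual, and exactly five (types B, B′, C, C′, D) otherwise. The table gives their shapes and orbit sizes.*

**(b)** *The type of $S_\pm$ determines the last three columns.*

**(c)** *All six types occur.*

| Type | $eS$ | $e^*S$ | Orbit size | $\rho_\chi-\rho_{\chi^*}$ | $k^+_\chi,\ k^+_{\chi^*}$ | $k_{4,\chi},\ k_{4,\chi^*}$ |
|---|---|---|---|---|---|---|
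| A | oblique | the same line | $\sqrt q+1$ | 0 | 0, 0 | 0, 0 |
| B | $eV$ | $0$ | 1 | 1 | 0, 1 | 0, 1 |
| B′ | $0$ | $e^*V$ | 1 | −1 | 1, 0 | 1, 0 |
| C | $eX$ | $e^*Y$ | 1 | 0 | 0, 1 | 1, 0 |
| C′ | $eY$ | $e^*X$ | 1 | 0 | 1, 0 | 0, 1 |
| D | oblique | oblique | $q-1$ | 0 | 0, 0 | 0, 0 |

For the trivial character the orbit size in row A is 1. The remaining entries of the two tables in [BVV, §1.2] can be read directly from this table.

### Previous work and what is new

The rank relations refine reflection theorems of Armitage–Fröhlich, Taylor, Oriat and Gras; see [BVV, §1.2]. The only earlier proof of the classification that I know is the one in [BVV]. It uses the following separate steps.

1. The dyadic form is nondegenerate, by local theory [DV].
2. $S$ is maximal isotropic, by the theorem of Dummit and Voight [DV, Theorem 6.1].
3. $Y\cong R$ as a module [BVV, §3.1].
4. The invariant forms on $R$ have a normal form. Their isometry groups are computed and combined with a structure lemma for isotropic subspaces [BVV, §§5.2–5.3; DV, Lemma A.9].
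5. Perfect Kummer pairings from class field theory give (b).
6. Computed class groups give (c).

We assume none of these. The main new point is that **steps 1–3 and the formula for $\rho_\chi-\rho_{\chi^*}$ are all the equality case of one inequality**, namely (5) below. Step 4 becomes unnecessary, because we never need to identify the forms. Step 5 is replaced by an elementary quotient, and step 6 by four explicit field elements. No class field or Artin map appears.

The individual ingredients are classical. The counting of Selmer classes goes back to Hecke; see Lemmermeyer [L], where the quotient used for (b) also appears. Isotropy from the product formula is an idea of Serre, developed in [DV] (see Remark 6.4 there). Comparing $\chi$ with $\chi^*$ is Leopoldt's reflection method. The equation $\lambda\lambda^*=1$ in §4 and the three fields in §5 come from [BVV].

## 2. Standard facts

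We use Dirichlet's unit theorem, the finiteness of $\mathrm{Cl}$, and the following textbook facts [O, §§63, 65, 71].

- **(H1)** The Hilbert symbol $(\alpha,\beta)_v$ is symmetric and bimultiplicative. At a real place it is $-1$ exactly when both entries are negative. Let $\mathfrak p$ be an odd prime at which $\alpha$ has even valuation. Then $(\alpha,u)_{\mathfrak p}=1$ for every local unit $u$. For a uniformizer $\pi$, we have $(\alpha,\pi)_{\mathfrak p}=1$ exactly when $\alpha\in K_{\mathfrak p}^{\times2}$.
- **(H2)** For $\alpha,\beta\in K^\times$, we have $\prod_v(\alpha,\beta)_v=1$.
- **(H3)** An element of $K^\times$ that is a square at almost all places is a square.

The form $b$ is well defined on $Y$ because $(1+4c,u)_{\mathfrak p}=1$ for $\mathfrak p\mid2$, $c$ integral and $u$ a unit. Indeed, the norm form $x^2+xy-cy^2$ represents $u$, by Hensel's lemma applied to the residual solution $(\sqrt u,0)$.

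Any $G$-invariant perfect pairing $M\times M'\to\mathbb F_2$ satisfies $\langle am,m'\rangle=\langle m,a^*m'\rangle$ for $a\in R$. Hence:

- **(P)** $eM$ pairs perfectly with $e^*M'$ and trivially with the other components of $M'$. In particular, $r_\chi(M)=r_{\chi^*}(M')$.

## 3. One count

**Proposition.** *The form $b$ is nondegenerate and $S=S^\perp$. For every $\chi$,*

$$r_\chi(X)=r_\chi(Y)=1,\qquad r_\chi(S)=1+\rho_\chi-\rho_{\chi^*}.$$

*Proof.* Let $\bar V$ be the quotient of $V$ by the radical of $b$. The radical lies in $Y$, since $b$ is the dot product on $X$. Let $\bar S$ and $N$ be the image and kernel of $\mathrm{Sel}\to\bar V$.

**The size of $V$.** The group $G$ permutes the real places simply transitively, so $X\cong R$. The order of $Y$ is the number of square roots of 1 modulo 4. If $x^2=1+4c$ with $c\in\mathcal O$, then $z=(x-1)/2$ satisfies $z^2+z=c$, so $z$ is integral. The square roots of 1 are therefore the $2^n$ residues $1+2z$, and

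$$\dim_{\mathbb F_2}V=2n.\tag{1}$$

**The size of $\mathrm{Sel}$.** Lift $e$ to an idempotent $\tilde e\in\mathbb Z_2[G]$. For a finitely generated $\mathbb Z[G]$-module $M$,

$$\dim_{\mathbb F_2}e(M/2)-\dim_{\mathbb F_2}e(M[2])=\operatorname{rank}_{\mathbb Z_2}\tilde e(M\otimes\mathbb Z_2)=\operatorname{tr}(\tilde e\mid M\otimes\mathbb Q_2).$$

So $r_\chi(M/2)-r_\chi(M[2])$ depends only on the character of $M\otimes\mathbb Q$. Comparing $\mathrm{Cl}$ with $0$ gives $r_\chi(\mathrm{Cl}[2])=\rho_\chi$. By Dirichlet's theorem, $\mathcal O^\times\oplus\mathbb Z$ has the same character as $\mathbb Z[G]$. This gives $r_\chi(\mathcal O^\times/2)=1$, since the contributions of $\mathbb Z/2$ and $\{\pm1\}$ cancel.

Sending $\alpha$ to the class of the ideal whose square is $(\alpha)$ gives an exact sequence $0\to\mathcal O^\times/2\to\mathrm{Sel}\to\mathrm{Cl}[2]\to0$. Thus

$$r_\chi(\mathrm{Sel})=1+\rho_\chi.\tag{2}$$

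**The kernel.** Let $\alpha\in N$. Then $\alpha$ is totally positive, and $(\alpha,u)_{\mathfrak p}=1$ for every finite prime $\mathfrak p$ and local unit $u$. For odd $\mathfrak p$ this is (H1). For $\mathfrak p\mid2$, pair $\varphi(\alpha)$ with the element of $Y$ that is $u$ at $\mathfrak p$ and 1 at the other dyadic primes.

So $\psi_\alpha(\mathfrak p)=(\alpha,\pi)_{\mathfrak p}$ is independent of the uniformizer $\pi$. Extend $\psi_\alpha$ multiplicatively to all ideals. By (H2), $\psi_\alpha((\beta))=\prod_{\mathfrak p}(\alpha,\beta)_{\mathfrak p}=1$ for all $\beta\in K^\times$. Hence $\alpha\mapsto\psi_\alpha$ is a $G$-homomorphism $N\to\operatorname{Hom}(\mathrm{Cl}/2,\pm1)$. It is injective by (H1) and (H3). By (P), $r_\chi(N)\le\rho_{\chi^*}$, so (2) gives

$$r_\chi(\bar S)\ge1+\rho_\chi-\rho_{\chi^*}.\tag{3}$$

**The image.** Two Selmer elements have trivial symbol at every odd prime, by (H1). So $\bar S$ is totally isotropic by (H2), and (P) gives

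$$r_\chi(\bar S)+r_{\chi^*}(\bar S)\le r_\chi(\bar V).\tag{4}$$

**Conclusion.** Add (3) for $\chi$ and $\chi^*$. The class group cancels, leaving

$$2\ \le\ r_\chi(\bar S)+r_{\chi^*}(\bar S)\ \le\ r_\chi(\bar V).\tag{5}$$

Multiply by $\dim_{\mathbb F_2}F$ and sum over the factors $F$ of $R$. With (1), this gives

$$2n\le\dim_{\mathbb F_2}\bar V\le\dim_{\mathbb F_2}V=2n .$$

So every inequality above is an equality. In particular, $\bar V=V$ and $r_\chi(V)=2$, whence $r_\chi(Y)=1$. Equality in (4) says that $S=S^\perp$, and equality in (3) is the formula for $r_\chi(S)$. ∎

## 4. Proof of (a) and (b)

By (P), $V_\pm$ is an orthogonal summand of $V$. So $S_\pm$ is a Lagrangian of $V_\pm$, and isometries of $V_\pm$ extend to $V$ by the identity. By the Proposition, $eV=eX\oplus eY$ is a plane over $F$.

**Part (a) when $e\ne e^*$.** The spaces $eV$ and $e^*V$ are totally isotropic and dual to each other. A Lagrangian is therefore an arbitrary $F$-subspace of $eV$, together with its annihilator in $e^*V$. Likewise, an equivariant isometry is an arbitrary rescaling of the axes $eX$ and $eY$, together with its inverse transpose on $e^*V$.

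Under rescaling of the axes, the subspaces of a plane form five orbits: the plane, zero, the first axis, the second axis, and the $q-1$ oblique lines. These are B, B′, C, C′ and D.

**Part (a) when $e=e^*$.** A Lagrangian is now a line. It is oblique, since $b$ is nondegenerate on each axis. Write $eS=F(x+y)$ with $x\in eX$ and $y\in eY$. The oblique lines are $F(x+\lambda y)$ for $\lambda\in F^\times$. Since $eS$ is isotropic, $b(ax,x)=b(ay,y)$ for all $a\in F$. Hence

$$b\big(a(x+\lambda y),\,x+\lambda y\big)=b\big((1+\lambda\lambda^*)ay,\,y\big).$$

So $F(x+\lambda y)$ is Lagrangian exactly when $\lambda\lambda^*=1$. In that case, multiplying $eY$ by $\lambda$ is an isometry carrying $eS$ to this line. Thus there is one orbit.

If $\chi$ is trivial, then $F=\mathbb F_2$ and the orbit has size 1. Otherwise $*$ is a nontrivial involution of $F$, because $\chi$ has odd order. The condition is then $\lambda^{\sqrt q+1}=1$, which has $\sqrt q+1$ solutions. ∎

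**Part (b).** The Proposition gives $\rho_\chi-\rho_{\chi^*}=\dim_FeS-1$.

For the other two columns, let $I$ and $A$ be the groups of fractional ideals and of elements of $K^\times$ prime to 2. Put $Z=\{a\in A:(a)\in I^2\}$. For $W=X$ or $Y$, let $A_W$ be the kernel of the surjection $A\to W$. Write $(A)$ and $(A_W)$ for the corresponding groups of principal ideals.

By definition, $I/I^2(A_W)$ is $\mathrm{Cl}^+/2$ for $W=X$ and $\mathrm{Cl}_4/2$ for $W=Y$. Its projection onto $\mathrm{Cl}/2=I/I^2(A)$ has kernel

$$I^2(A)/I^2(A_W)\cong A/ZA_W\cong W/\mathrm{pr}_W(S).$$

Therefore

$$k^+_\chi=1-\dim_F\mathrm{pr}_X(eS),\qquad k_{4,\chi}=1-\dim_F\mathrm{pr}_Y(eS),$$

which are the values in the table. ∎

## 5. Proof of (c): examples

Type A occurs for every self-dual character. Exchanging $\chi$ and $\chi^*$ exchanges B with B′ and C with C′. So it suffices to exhibit D, C′ and B. By (b), one could simply quote the computed class groups in [BVV, §6.4]. Here is a direct check instead.

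For $p=29,43,491$, let $\zeta=\exp(2\pi i/p)$. Put $\theta=-\sum\zeta^a$, summed over the nonzero seventh powers $a$ modulo $p$. Then $K=\mathbb Q(\theta)$ is cyclic of degree 7, and $\sigma:\zeta\mapsto\zeta^2$ generates $G$. The minimal polynomials of $\theta$ are

$$\begin{aligned}
f_{29}&=x^7-x^6-12x^5+7x^4+28x^3-14x^2-9x-1,\\
f_{43}&=x^7-x^6-18x^5+35x^4+38x^3-104x^2+7x+49,\\
f_{491}&=x^7-x^6-210x^5-1423x^4-1410x^3+8538x^2+9203x-19427.
\end{aligned}$$

The conjugates, to within $0.001$, are as follows.

| $p$ | $\theta$ | $\sigma\theta$ | $\sigma^2\theta$ | $\sigma^3\theta$ | $\sigma^4\theta$ | $\sigma^5\theta$ | $\sigma^6\theta$ |
|---|---|---|---|---|---|---|---|
| 29 | −0.240 | −2.752 | −0.172 | 1.064 | 3.347 | −1.700 | 1.453 |
| 43 | −4.300 | −0.637 | 1.364 | −1.626 | 2.752 | 1.519 | 1.928 |
| 491 | 17.641 | −4.226 | −6.378 | −6.199 | 1.474 | 1.558 | −2.870 |

Put $g=1+\sigma+\sigma^3$ and $h=1+\sigma^2+\sigma^3$. Choose $\chi$ with $eh=0$. Then $e^*g=0$, while $eg$ and $e^*h$ are nonzero. Identify $X$ with $R$ so that the signs of $\alpha$ become $\operatorname{sgn}\alpha=\sum_{\sigma^i\alpha<0}\sigma^{-i}$.

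**Type D: $p=43$.** Since $f_{43}(2)=-1$, the element $2-\theta$ is a unit. Exactly one of its conjugates is negative, so $\mathrm{pr}_X(S)=X$. This forces type D.

**A dyadic calculation for $p=29$ and $491$.** In both fields 2 is inert, and $\mathcal O/2\mathcal O=\mathbb F_2(\theta)$ with $\theta^7=\theta^6+\theta^4+\theta+1$. The map $z\mapsto1+2z$ identifies this field with $Y$, and $\sigma$ acts on it by squaring.

Let $t=\theta^6+\theta^4+\theta$. Modulo 2,

$$t^2=\theta^4+\theta^3+\theta^2+\theta+1,\qquad t^4=\theta^5,\qquad t^8=t^4+t .$$

So $ht=0$, and $t$ spans $eY$ over $F$.

**Type C′: $p=29$.** Here $\theta$ is a unit, and

$$\operatorname{sgn}\theta=1+\sigma^{-1}+\sigma^{-2}+\sigma^{-5}=\sigma^5(1+\sigma)h$$

is a nonzero element of $e^*X$. With $\gamma=\theta^3+\theta^2+1$, the equation $f_{29}(\theta)=0$ gives

$$\theta(\theta^3+1)^2\equiv\gamma^2+2(\theta^5+\theta^4+\theta^3+\theta)\equiv\gamma^2(1+2t)\pmod4 .$$

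So $\varphi(\theta)=(\operatorname{sgn}\theta,t)$. Applying $e$ and $e^*$ shows that $S$ contains $eY$ and $e^*X$. This forces type C′.

**Type B: $p=491$.** We have $f_{491}(-7)=-101^2$ and $f_{491}'(-7)\equiv15\pmod{101}$. Thus $\theta+7$ has norm $101^2$, and $-7$ is a simple root of $f_{491}$ modulo 101. Hence $(\theta+7)$ is the square of a prime of degree one. Also $\theta+7$ is totally positive, and

$$(\theta+7)(\theta^3+1)^2\equiv\theta^4+2(\theta^5+\theta^2+\theta+1)\equiv\theta^4(1+2t)\pmod4 .$$

So $\varphi(\theta+7)=(0,t)$, and $eY\subseteq S$.

Next, $\delta=\sigma\theta-\theta$ lies in the totally ramified prime $\mathfrak P$ above 491. The table of conjugates shows that $0<|\mathrm N\delta|<2\cdot491$, so $(\delta)=\mathfrak P$. Thus $(491\delta)=\mathfrak P^8$, and $491\delta$ is a Selmer element. Its sign vector is

$$1+\sigma^{-1}+\sigma^{-5}=\sigma^{-1}g,$$

which has nonzero $e$-component. So $eS$ is strictly larger than $eY$. Hence $eS=eV$, which is type B. ∎
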